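\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title[Picard numbers via pencils of extensions]{Picard numbers of moduli spaces of one-dimensional sheaves via pencils of extensions}
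\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Si and Zhang proved that the moduli space of stable one-dimensional sheaves on a surface $S$, with coprime invariants and sufficiently positive support class, has Picard number at least $\rho(S)+1$. We give a short proof under a weaker positivity hypothesis, which does not involve the Euler characteristic. The proof rests on a single construction, a pencil of extensions of line bundles on the two components of a reducible curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth projective surface over $\bC$, polarized by an ample divisor $H$. For a projective scheme $X$, write $\Num_\bQ(X)$ for $\Pic(X)\otimes\bQ$ modulo numerical equivalence, and $\rho(X)$ for its dimension. A classical problem is to compare the line bundles on a moduli space of sheaves on $S$ with those on $S$ itself. It was treated by Fogarty \cite{Fog73} for Hilbert schemes of points, and by Li \cite{Li95} and Coskun--Woolf \cite{CW22} for sheaves of higher rank.

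This paper concerns rank zero. For a nonzero effective divisor $\beta$ and $\chi\in\bZ$, let $M_{\beta,\chi}$ be the moduli space of $H$-semistable one-dimensional sheaves with determinant $\cO_S(\beta)$ and Euler characteristic $\chi$. Le Potier \cite{LP93} computed its Picard group for $S=\bP^2$, and Pi--Shen--Si--Zhang \cite{PSSZ24} showed that its Betti numbers stabilize on del Pezzo surfaces. On an arbitrary surface, Si and Zhang \cite{SZ25} bounded its Picard number from below under the following condition.

\begin{defn}[\cite{SZ25}]
Let $L_1,\dots,L_{\rho(S)}$ be smooth connected curves whose classes form a basis of $\Num_\bQ(S)$. Condition $(\mathrm{P})$ on $\beta$ consists of three requirements:
\begin{enumerate}
\item $|\beta|$ has no base points, and its general member is smooth and connected;
\item $p_a(\beta)>0$;
\item each $|\beta-L_i|$ contains a smooth connected curve $L_i'$, transverse to $L_i$, with $L_i\cdot L_i'\geq|\chi|+1$.
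\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 1.4]{SZ25}}]\label{thm:SZ}
If $\gcd(\beta\cdot H,\chi)=1$ and $(\mathrm{P})$ holds, then
\[
\rho(M_{\beta,\chi})\geq\rho(S)+1.
\]
\end{thm}

Our purpose is to give a simpler proof of this theorem. The argument uses only part of $(\mathrm{P})$.

\begin{defn}\label{def:P'}
Condition $(\mathrm{P}')$ on $\beta$ consists of two requirements:
\begin{enumerate}
\item the general member of $|\beta|$ is integral;
\item there are integral curves $L_i,L_i'$ $(1\le i\le\rho(S))$ with $L_i+L_i'\in|\beta|$ and $L_i\cdot L_i'\geq2$, such that the classes of the $L_i$ form a basis of $\Num_\bQ(S)$.
\end{enumerate}
\end{defn}

\begin{thm}[Theorem \ref{thm:inj}]\label{thm:main}
If $\gcd(\beta\cdot H,\chi)=1$ and $(\mathrm{P}')$ holds, then
\[
\rho(M_{\beta,\chi})\geq\rho(S)+1.
\]
\end{thm}

Theorem \ref{thm:SZ} is a special case. Indeed, $(\mathrm{P})$ gives $\beta\cdot H=L_1\cdot H+L_1'\cdot H\geq2$, so coprimality forces $\chi\neq0$, and hence $L_i\cdot L_i'\geq|\chi|+1\geq2$.

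The proof in \cite{SZ25}, the only earlier one we know in this generality, pairs determinant line bundles with three kinds of curves in $M_{\beta,\chi}$. These are a multisection over a pencil in $|\beta|$, a curve in the Jacobian of a smooth member (following Choi--Chung \cite{CC15}), and families of Hecke modifications of line bundles glued on the nodal curves $L_i+L_i'$. The degrees on the last two kinds are computed by Grothendieck--Riemann--Roch, and the resulting intersection matrix is shown to have nonzero determinant.

We use instead a pencil of extensions $0\to A\to F\to B\to0$, where $A$ and $B$ are fixed line bundles on the components $C$ and $C'$ of a member of $|\beta|$. Since $A$ and $B$ do not move, the degree of a determinant line bundle on the pencil follows from additivity alone. The main observation is that one should also use the pencil with $C$ and $C'$ exchanged. For a class of rank $r$, the degrees on the two pencils add up to $-r$. This removes the need for the curve in the Jacobian, the gluing, the Hecke modifications, the Chern character calculations on $C\times S$, and the intersection matrix.

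The line bundles that we test are those of \cite{SZ25}. The ideas of working over the curves $L_i+L_i'$, and of obtaining the last class from $|\beta|$, are also taken from there. Projective spaces of extensions are a standard tool: they appear, for instance, in the wall-crossing of Ellingsrud--G\"ottsche \cite{EG95}, and Coskun--Huizenga \cite{CH16} use curves of extensions to determine ample cones. Sheaves on reducible curves have been studied since Oda--Seshadri \cite{OS79}; see Yuan \cite[\S3.3]{Yuan22} for curves with two components on a surface. In particular, Lemma \ref{lem:stable} below is of a familiar type, and we claim no novelty for it.

Section \ref{sec:pre} states the standard facts that we need; no result of \cite{SZ25} is used. Section \ref{sec:pic} contains the proof, and Section \ref{sec:ex} gives two examples.

\subsection*{Conventions}
Schemes are of finite type over $\bC$ and sheaves are coherent. A sheaf on a curve in $S$ is identified with its direct image on $S$. A family over $T$ is a $T$-flat sheaf on $T\times S$, and $p$ and $q$ denote the projections to $T$ and $S$. Picard groups are written additively.

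\section{Preliminaries}\label{sec:pre}

From now on we assume $\gcd(\beta\cdot H,\chi)=1$, and we put
\[
M:=M_{\beta,\chi},\qquad \mu:=\frac{\chi}{\beta\cdot H}.
\]

\subsection{Moduli of one-dimensional sheaves}
A sheaf on $S$ is \emph{one-dimensional} if it is pure of dimension one. The function
\[
\delta(G):=\chi(G)-\mu\,c_1(G)\cdot H
\]
is additive in short exact sequences. A one-dimensional sheaf $F$ with determinant $\cO_S(\beta)$ and Euler characteristic $\chi$ has $\delta(F)=0$. It is \emph{semistable} if $\delta(G)\leq0$ for every subsheaf $G\subset F$, and \emph{stable} if moreover equality holds only for $G=0$ and $G=F$. By coprimality the two notions agree.

The scheme $M$ is projective \cite{Sim94} and, again by coprimality, carries a universal family $\cE$ \cite[Corollary 4.6.6]{HL10}. Thus a family $\cF$ of such stable sheaves over a variety $T$ defines a morphism $\phi:T\to M$, and
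\begin{equation}\label{eq:univ}
(\phi\times1_S)^*\cE\cong\cF\otimes p^*N\quad\text{for some }N\in\Pic(T).
\end{equation}

The Fitting support $\Supp(F)$ of a one-dimensional sheaf is the effective divisor whose multiplicity along an integral curve is the length of $F$ at the generic point of that curve. It is additive in short exact sequences and satisfies $\det F\cong\cO_S(\Supp(F))$. It defines the Hilbert--Chow morphism $h:M\to|\beta|$ (see, e.g., \cite[\S2.1]{Yuan22}). We set
\[
\eta:=h^*\cO_{|\beta|}(1).
\]

An integral curve carries line bundles of every Euler characteristic, obtained by twisting at a smooth point. A nonzero subsheaf $G$ of such a line bundle $A$ has finite colength, so
\begin{equation}\label{eq:colength}
\delta(G)=\delta(A)-\operatorname{length}(A/G).
\end{equation}

\subsection{Determinant line bundles}
Let $K^0(S)$ be the Grothendieck group of $S$, and let $r(\fa)$ be the rank of $\fa\in K^0(S)$. For one-dimensional sheaves $A$ and $B$, the Riemann--Roch formula on $S$ reads
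\begin{align}
\chi([A]\cdot\fa)&=r(\fa)\,\chi(A)+c_1(\fa)\cdot c_1(A),\label{eq:RR1}\\
\sum_{k=0}^2(-1)^k\dim\Ext^k(B,A)&=-c_1(A)\cdot c_1(B).\label{eq:RR2}
\end{align}

A family $\cF$ over $T$ defines a homomorphism
\[
\lambda_\cF:K^0(S)\lra\Pic(T),\qquad\fa\longmapsto\det p_!([\cF]\cdot q^*\fa),
\]
with the following formal properties \cite[Lemma 8.1.2]{HL10}.
\begin{enumerate}
\item[(a)] It commutes with base change. In particular, it vanishes for a constant family.
\item[(b)] If $0\to\cF'\to\cF\to\cF''\to0$ is an exact sequence of families, then $\lambda_\cF=\lambda_{\cF'}+\lambda_{\cF''}$.
\item[(c)] If the fibers of $\cF$ have the numerical class of a sheaf $F$, and $N\in\Pic(T)$, then $\lambda_{\cF\otimes p^*N}(\fa)=\lambda_\cF(\fa)+\chi([F]\cdot\fa)\,N$.
\end{enumerate}
We extend these maps $\bQ$-linearly, write $\lambda:=\lambda_\cE$, and put
\[
K_{\beta,\chi}:=\{\fa\in K^0(S)\otimes\bQ\ |\ r(\fa)\,\chi+c_1(\fa)\cdot\beta=0\}.
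\]
In the situation of \eqref{eq:univ}, properties (a) and (c) together with \eqref{eq:RR1} give
\begin{equation}\label{eq:pullback}
\phi^*\lambda(\fa)=\lambda_\cF(\fa)\quad\text{for all }\fa\in K_{\beta,\chi}.
\end{equation}

\section{Families of extensions}\label{sec:pic}

\subsection{Stability of extensions}
Let $C$ and $C'$ be integral curves with $C+C'\in|\beta|$. Choose line bundles $A$ on $C$ and $B$ on $C'$ with
\[
\chi(A)=\lfloor\mu\,C\cdot H\rfloor,\qquad\chi(B)=\chi-\chi(A).
\]
Then $\delta(A)\leq0$ and $\delta(B)=-\delta(A)<1$.

\begin{lem}\label{lem:stable}
If $0\to A\to F\to B\to0$ is a nonsplit extension of sheaves on $S$, then $F$ is a point of $M$ with $h(F)=C+C'$.
\end{lem}

\begin{proof}
The sheaf $F$ is pure because $A$ and $B$ are, and it has Fitting support $C+C'$ and Euler characteristic $\chi$. Given $G\subset F$, let $G_1=G\cap A$ and let $G_2$ be the image of $G$ in $B$. We must show that $\delta(G)=\delta(G_1)+\delta(G_2)\leq0$.

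If $G_2\neq B$, then both terms are nonpositive by \eqref{eq:colength}. If $G_2=B$, then $G_1\neq0$, since otherwise $G$ would split the extension. In this case \eqref{eq:colength} gives $\delta(G)\leq\delta(A)+\delta(B)=0$.
\end{proof}

\subsection{Intersection numbers}

\begin{pro}\label{pro:pencil}
Let $C$ and $C'$ be integral curves with $C+C'\in|\beta|$ and $C\cdot C'\geq2$. Then there is a morphism $\phi:\bP^1\to M$, with image in a fiber of $h$, such that
\[
\deg\phi^*\lambda(\fa)=r(\fa)\lfloor\mu\,C\cdot H\rfloor+c_1(\fa)\cdot C\quad\text{for all }\fa\in K_{\beta,\chi}.
\]
\end{pro}

\begin{proof}
Take $A$ and $B$ as above. By \eqref{eq:RR2} we have $\dim\Ext^1(B,A)\geq C\cdot C'\geq2$, so there are linearly independent classes $e_0,e_1\in\Ext^1(B,A)$. Let $x_0,x_1$ be homogeneous coordinates on $\bP^1$. The pair $(e_0,e_1)$ defines an extension of $B$ by $A^{\oplus2}$. Pull it back to $\bP^1\times S$ and push it out along $(x_0,x_1):q^*A^{\oplus2}\to q^*A\otimes p^*\cO_{\bP^1}(1)$ to get
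\[
0\lra q^*A\otimes p^*\cO_{\bP^1}(1)\lra\cF\lra q^*B\lra0.
\]
The outer terms are flat over $\bP^1$, hence so is $\cF$. Its fiber over $[t_0:t_1]$ is the extension with class $t_0e_0+t_1e_1\neq0$. By Lemma \ref{lem:stable}, $\cF$ defines a morphism $\phi:\bP^1\to M$ with image in $h^{-1}(C+C')$. Now \eqref{eq:pullback} and (a)--(c) give
\[
\phi^*\lambda(\fa)=\lambda_{q^*A\otimes p^*\cO_{\bP^1}(1)}(\fa)+\lambda_{q^*B}(\fa)=\chi([A]\cdot\fa)\,\cO_{\bP^1}(1),
\]
and the formula follows from \eqref{eq:RR1}.
\end{proof}

\subsection{The lower bound}
Assume $(\mathrm{P}')$. The classes $[\cO_S],[\cO_{L_1}],\dots,[\cO_{L_{\rho(S)}}]$ span a subspace of $K^0(S)\otimes\bQ$ which the map $(r,c_1)$ identifies with $\bQ\oplus\Num_\bQ(S)$. Let $V$ be its intersection with $K_{\beta,\chi}$. Since $V$ is cut out by one nonzero linear equation, $\dim V=\rho(S)$.

\begin{thm}\label{thm:inj}
If $\gcd(\beta\cdot H,\chi)=1$ and $(\mathrm{P}')$ holds, then the linear map
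\[
V\oplus\bQ\lra\Num_\bQ(M),\qquad(\fa,t)\longmapsto\lambda(\fa)+t\eta,
\]
is injective. In particular, $\rho(M)\geq\rho(S)+1$.
\end{thm}

\begin{proof}
Suppose that $\lambda(\fa)+t\eta$ is numerically trivial, and write $r=r(\fa)$ and $D=c_1(\fa)$. Apply Proposition \ref{pro:pencil} to the ordered pairs $(L_i,L_i')$ and $(L_i',L_i)$. As $\eta$ has degree zero on both pencils, we obtain
\begin{equation}\label{eq:two}
r\lfloor\mu\,L_i\cdot H\rfloor+D\cdot L_i=0,\qquad r\lfloor\mu\,L_i'\cdot H\rfloor+D\cdot L_i'=0.
\end{equation}
The numbers $\mu\,L_i\cdot H$ and $\mu\,L_i'\cdot H$ have sum $\chi$. They are not integers, because $0<L_i\cdot H<\beta\cdot H$ and $\gcd(\beta\cdot H,\chi)=1$. Hence their floors have sum $\chi-1$. Adding the two equations \eqref{eq:two} and using $r\chi+D\cdot\beta=0$, we find
\[
0=r(\chi-1)+D\cdot\beta=-r.
\]
Now \eqref{eq:two} says that $D\cdot L_i=0$ for all $i$. So $D$ is numerically trivial, and $\fa=0$.

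It remains to see that $\eta$ is not numerically trivial. The system $|\beta|$ has positive dimension, since its general member is integral and $L_1+L_1'$ is not. On each integral member, a line bundle of Euler characteristic $\chi$ is stable by \eqref{eq:colength}. Thus $h$ has infinite image. As $M$ is projective, $h$ is nonconstant on some integral curve in $M$, and $\eta$ has positive degree on that curve. Therefore $t=0$.
\end{proof}

\section{Examples on the projective plane}\label{sec:ex}

Let $S=\bP^2$, let $H$ be a line, and take $\chi=1$. The descriptions of $M$ used below are classical; see \cite{LP93} or \cite[\S2.2]{Yuan22}.

\begin{exmp}
For $\beta=3H$, the space $M$ is the universal cubic, a $\bP^8$-bundle over $\bP^2$. So $\rho(M)=2$ and the bound is attained. Let $L_1$ be a line and $L_1'$ a smooth conic. The space $V$ is spanned by $\fa=[\cO_{L_1}]-3[\cO_S]$. By Proposition \ref{pro:pencil}, the degrees of $\lambda(\fa)$ on the two pencils are $1$ and $2$, with sum $3=-r(\fa)$.
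\end{exmp}

\begin{exmp}
For $\beta=2H$ we have $M\cong\bP^5$, so $\rho(M)=\rho(S)$. Here the general member of $|\beta|$ is integral, and two lines $L_1,L_1'$ satisfy $L_1+L_1'\in|\beta|$ and $L_1\cdot L_1'=1$. Hence the constant $2$ in Definition \ref{def:P'} cannot be lowered.
\end{exmp}

\end{document}
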